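# Screening for Choice Sets without Nesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent can conceal feasible technologies from a principal who commits to how she will use the disclosed ones. Gan and Li (2026) show that if the possible technology sets are nested, an optimal mechanism is made of complete-information segments and at most $K$ flat segments. This paper removes the nesting assumption and finds the optimal bound. For every family of technology sets and every prior, some optimal mechanism has at most $\kappa$ pools, where $\kappa$ depends only on inclusion and the complete-information curve. The bound is attained in every environment. With nested types, $\kappa$ can equal one or two while $K$ is arbitrarily large. When inclusion is a closed order, the whole problem reduces to problems with two nested types, and in every optimal mechanism almost every type either receives a complete-information payoff or shares its payoff with a comparable type.

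**JEL:** C61, D82, D86

## 1 Introduction

Experts who propose options to a decision maker can seldom be ranked by what they are able to propose. One engineer knows a cheaper design and another knows a safer one. One firm can run a larger trial and another a more precise one. Each can withhold what he knows, but neither can imitate the other.

Gan and Li (2026) model such concealment as screening for choice sets. Their main theorem assumes that any two types are ordered by inclusion. It says that the agent's promised utility alternates between following the complete-information curve and staying constant. The number of constant pieces is at most the number $K$ of strictly decreasing segments of that curve.

Neither conclusion carries over literally to types that cannot be ranked. One additional binary technology can produce arbitrarily many pools, even if the curve falls along every inclusion. With two continuous skills, the optimal promise can differ from the curve almost everywhere and yet be constant on no set of positive probability. This paper gives the statements that do hold in general.

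The basic object is a *conflict*: two nested types such that, under complete information, the principal would give the smaller one more. The conflict number $\kappa$ is the largest number of conflicts that can be resolved at separate payoff levels. Theorem 1 makes no assumption on the types or the prior. It shows that some optimal mechanism is undominated, that every undominated mechanism has at most $\kappa$ pools, and that this bound is attained.

The other two theorems use a regularity condition that covers countable type spaces, the nested model, and multidimensional skills. Theorem 2 shows that there is a signal which narrows the agent's type down to two nested candidates and is nevertheless worthless to the principal. This yields a necessary and sufficient condition for optimality. Theorem 3 derives the structure of every optimal mechanism. It also determines the largest possible number of pools among all priors with given null sets.

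For nested types, these results give Gan and Li's theorem with $\kappa$ in place of $K$, and without their assumption that the principal's favorite outcome is unique.

### 1.1 Literature

The model, the reduction to promised utilities, and the complete-information curve are due to Gan and Li (2026), who build on the project-choice problem of Armstrong and Vickers (2010). The dominance criterion is the one they take from Börgers, Li and Wang (2025).

On a line, the reduced problem is one of ironing (Myerson, 1981; Toikka, 2011; Augias, 2026). The closest result is Tokarski's (2024). He moves an allocation pointwise toward a piecewise monotone first best and shows that a truncation of the first best is optimal. Bedard, Goeree and Sun (2023) extend ironing to product type spaces.

On a partial order, the reduced problem is isotonic regression with convex losses. Level-set and min–max descriptions of its solutions on finite orders are well developed (Barlow et al., 1972; Jordan, Mühlemann and Ziegel, 2019; Chatterjee and Ghoshal, 2026). Related pooling structures arise in evidence games (Hart, Kremer and Perry, 2017; Rappoport, 2017). Those descriptions solve the problem for a given prior. I am not aware of an earlier sharp bound on the number of pools across priors.

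Theorem 2 also has several antecedents. For finitely many types and smooth payoffs, it can be read off the Kuhn–Tucker conditions. Pairing order violations is familiar from monotonicity testing (Fischer et al., 2002). Certifying a mechanism by a coupling or a decomposition of the prior is familiar from Strassen (1965), Daskalakis, Deckelbaum and Tzamos (2017), and Haghpanah and Hartline (2021). My proof uses the conjugacy approach to splittings of Dworczak and Kolotilin (2024). What is added here is an attained two-type decomposition on general type spaces, with no differentiability or bound on slopes.

## 2 Model

**Primitives.** There is a set $\mathcal T$ of technologies and a default set $T_0\subseteq\mathcal T$. Access to $T\supseteq T_0$ lets the principal choose a payoff pair $(u,v)$ from a nonempty compact convex set $C(T)\subset\mathbb R^2$. The agent receives $u$ and the principal receives $v$. If $S\subseteq T$, then $C(S)\subseteq C(T)$.

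The agent's type is drawn from a prior $F$ on an arbitrary family $\Theta$ of sets containing $T_0$. Normalize the lowest agent payoff in $C(T_0)$ to zero, and define
$$\bar u(T)=\max\{u:(u,v)\in C(T)\},\qquad V(T,u)=\max\{v:(u,v)\in C(T)\}\quad\text{for }u\in[0,\bar u(T)].$$
The analysis uses only the following consequences of these definitions.

> **(P)** The function $\bar u$ is nonnegative, bounded, and increasing in inclusion. The function $V$ is bounded, and each $V(T,\cdot)$ is concave and continuous on $[0,\bar u(T)]$.

**Reports and mechanisms.** Type $T$ may report any $S$ with $T_0\subseteq S\subseteq T$. The principal commits to a point of $C(S)$ for each report. As in Gan and Li, it suffices to consider truthful mechanisms.

Reporting $T_0$ guarantees the agent at least zero, and any report outside $\Theta$ can be punished with at most zero. Given a promise $u$ to type $T$, the principal takes $V(T,u)$. I therefore call $U:\Theta\to\mathbb R$ a *mechanism* if
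$$0\le U(T)\le\bar u(T)\quad\text{and}\quad U(S)\le U(T)\ \text{ whenever }S\subseteq T.$$
The principal solves
$$\mathrm{OPT}(F)=\sup_U\int V(T,U(T))\,dF(T).$$

On a general order, monotone functions need not be measurable. The integral is thus read as a lower integral: the maximum of $\int\varphi\,dF$ over measurable $\varphi\le V(\cdot,U(\cdot))$. Theorem 2 shows that this convention is immaterial under the regularity condition of Section 3.3.

### 2.1 Quadratic Environments

The examples all take the form
$$C(T)=\{(u,v):0\le u\le3,\ 0\le v\le h(T)-(u-u_c(T))^2\},$$
where $u_c$ takes values in $[0,3]$ and $h\ge9$. These sets are monotone if $h(T)-h(S)\ge6|u_c(T)-u_c(S)|$ whenever $S\subseteq T$. Such an $h$ exists in each example below. A report outside $\Theta$ is assigned the closed convex hull of $[0,3]\times\{0\}$ and the choice sets of the types it contains.

## 3 Analysis

### 3.1 Complete Information Benchmark

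A principal who knows $T$ maximizes $V(T,\cdot)$. Write $[u^-(T),u^+(T)]$ for the set of maximizers. When it is a single point, that point is the complete-information curve $u_c(T)$. By concavity, $V(T,\cdot)$ rises strictly below $u^-(T)$ and falls strictly above $u^+(T)$.

Under a mechanism $U$, type $T$ is *underpaid* if $U(T)<u^-(T)$ and *overpaid* if $U(T)>u^+(T)$. In either case it is *distorted*. A *pool* is a level set of $U$ that contains a distorted type. A *conflict* is a pair $S\subset T$ with $u^-(S)>u^+(T)$.

For nested types $S\subseteq T$ and the prior $\nu=\lambda\delta_S+(1-\lambda)\delta_T$, let
$$W(\nu)=\max\{\lambda V(S,u)+(1-\lambda)V(T,u'):u\in[0,\bar u(S)],\ u'\in[0,\bar u(T)],\ u\le u'\}.\tag{1}$$
When $\nu$ is a point mass, this is the complete-information value, whichever representation of $\nu$ is used. A mechanism is *optimal for $\nu$* if its expected payoff under $\nu$ is $W(\nu)$.

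**Lemma 1 (Two types).** *Let $S\subsetneq T$ and $\lambda\in(0,1)$.*

1. *If $(S,T)$ is not a conflict, no solution of (1) distorts either type.*
2. *If it is a conflict, every solution has $u=u'\in[u^+(T),u^-(S)]$.*
3. *For each $z$ with $u^+(T)<z<u^-(S)$, there is a weight $\lambda(S,T,z)\in(0,1)$ at which $(z,z)$ is a solution. It is the only solution if $V(S,\cdot)$ and $V(T,\cdot)$ are strictly concave near $z$.*

### 3.2 Optimal Mechanism

Two conflicts can be resolved at different levels only if the types promised less cannot imitate the types promised more. The next definition records this requirement.

**Definition 1.** A *ladder* of length $k$ consists of types $S_i\subset T_i$ and numbers $z_1<\dots<z_k$ such that
$$u^+(T_i)<z_i<u^-(S_i)\ \text{ for all }i,\qquad S_j\not\subseteq T_i\ \text{ for all }i<j.$$
For $E\subseteq\Theta$, the *conflict number* $\kappa(E)\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of ladders with all types in $E$. Write $\kappa=\kappa(\Theta)$.

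A mechanism $U'$ *improves* $U$ if $V(T,U'(T))\ge V(T,U(T))$ for every $T$. It *dominates* $U$ if some inequality is also strict. Since point masses are priors, this is the same as dominance across all priors.

**Theorem 1 (Optimal Mechanisms).** *For every $\Theta$ and $F$, some optimal mechanism is undominated. Moreover:*

1. *Every undominated $U$ satisfies*
$$U(T)=\sup_{S\subseteq T}\min\{U(S),u^-(S)\}\quad\text{if $T$ is overpaid},$$
$$U(S)=\inf_{T\supseteq S}\max\{U(T),u^+(T)\}\quad\text{if $S$ is underpaid}.$$
2. *Every undominated mechanism has at most $\kappa$ pools.*
3. *For every integer $1\le k\le\kappa$, there is a prior on $2k$ types under which some optimal undominated mechanism has $k$ pools among those types.*

Part 1 says that an overpaid type is held up by smaller types whose promises the principal does not want to cut. An underpaid type is held down in the symmetric way. Each pool therefore comes with a conflict at or near its level, and the conflicts from different pools form a ladder. Part 3 shows that the bound is exact in every environment.

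### 3.3 Reduction to Two Types

The supremum and infimum in Theorem 1 need not be attained. The following condition delivers exact pooling.

**Assumption 1 (Regularity).** $\Theta$ has a Polish topology in which $\{(S,T):S\subseteq T\}$ is closed. The prior $F$ and the functions $\bar u$ and $V$ are Borel.

The assumption always holds for countable $\Theta$ and for Gan and Li's ordered type space $[0,1]$. Given Borel primitives, it also holds for closed subsets of $\mathbb R^d$ ordered coordinatewise. It likewise holds when the types are the closed supersets of $T_0$ in a compact metric space, with the Hausdorff topology.

Let $\mathcal B$ be the set of priors $\lambda\delta_S+(1-\lambda)\delta_T$ with $S\subseteq T$ and $\lambda\in[0,1]$. A *splitting* of $F$ is a probability measure $\tau$ on $\mathcal B$ with $\int\nu\,d\tau(\nu)=F$. It is the distribution of posteriors induced by a signal that leaves at most two nested candidates for the type.

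**Theorem 2 (Reduction to Two Types).** *Under Assumption 1,*
$$\mathrm{OPT}(F)=\min_{\tau\text{ a splitting of }F}\int W(\nu)\,d\tau(\nu),\tag{2}$$
*and some optimal mechanism is Borel.*

*If $\tau$ attains the minimum, then every optimal $U$ has an $F$-measurable payoff $V(\cdot,U(\cdot))$ and is optimal for $\tau$-almost every $\nu$. Conversely, if a mechanism has these two properties for some splitting, then it is optimal and that splitting attains the minimum.*

Information cannot hurt the principal, which gives one inequality in (2). The other rests on a local-to-global property: a target payoff for each type can be met by a single mechanism as soon as it can be met on each nested pair.

Call a set *conull* if its complement lies in a Borel set of probability zero, and let
$$\kappa_F=\min\{\kappa(E):E\text{ conull}\}\le\kappa.$$
This number depends on $F$ only through its null sets. Pools *in $E$* are the pools of the restriction of $U$ to $E$.

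**Theorem 3 (Exact Pooling and the Sharp Bound).** *Let Assumption 1 hold. For every optimal $U$ there is a conull set $E$ with the following properties.*

1. *Every distorted type in $E$ belongs to a conflict $S\subset T$ in $E$ with*
$$u^+(T)\le U(S)=U(T)\le u^-(S).\tag{3}$$
2. *$U$ has at most $\kappa_F$ pools in $E$. This remains true if level sets are first divided into their connected components under comparability.*

*Conversely, for every integer $k\le\kappa_F$ there is a prior with the same null sets as $F$ under which some optimal mechanism has at least $k$ pools in every conull set. If each $V(T,\cdot)$ is strictly concave, the prior can be chosen so that this holds for all its optimal mechanisms.*

Part 1 is the general form of the bang–bang property. For almost every type, either the principal acts as under complete information, or there is a strictly nested pair containing that type across which the additional disclosure earns no reward.

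## 4 Properties

### 4.1 Undominated Mechanisms

For a mechanism $U$, write
$$[a_U(T),b_U(T)]=\{u\in[0,\bar u(T)]:V(T,u)\ge V(T,U(T))\}.$$

**Proposition 1.** *A mechanism $U$ is undominated if and only if*
$$U(T)=\sup_{S\subseteq T}a_U(S)\ \text{ for all overpaid }T,\qquad U(S)=\inf_{T\supseteq S}b_U(T)\ \text{ for all underpaid }S.$$
*For finite $\Theta$, this holds if and only if every distorted type belongs to a conflict satisfying (3). Every mechanism is improved by an undominated one.*

This refines Gan and Li's description of the undominated mechanisms as those of bang–bang form. Read literally, that description includes too much. If $u_c$ is strictly decreasing, a feasible constant promise above $u_c(0)$ has the bang–bang form, but the constant $u_c(0)$ dominates it.

### 4.2 Nested Types

Let $\Theta=[0,1]$. Level sets of a mechanism are now intervals, so Theorem 1 has an immediate consequence.

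**Corollary 1.** *If $\kappa<\infty$, some optimal mechanism partitions $[0,1]$ into $m\le\kappa$ intervals on which it is constant and at most $m+1$ intervals on which it gives complete-information payoffs.*

To compare the bounds, suppose $u^-=u^+=u_c$. Gan and Li's $K$ counts the maximal intervals on which $u_c$ is strictly decreasing, with downward jumps treated as degenerate intervals.

**Proposition 2.**

1. *If $u_c$ consists of finitely many pieces, each weakly increasing or strictly decreasing, then $\kappa\le K$.*
2. *Suppose $u_c$ is continuous and has finitely many monotone pieces. List from left to right the maximal intervals on which it is weakly decreasing and nonconstant, and let the $r$-th fall from $p_r$ to $q_r$. Then $\kappa$ is the largest $k$ for which there are $r_1<\dots<r_k$ and $z_1<\dots<z_k$ with $z_i\in(q_{r_i},p_{r_i})$.*

The gap can be arbitrarily large. A descending staircase with $K$ steps has $\kappa=1$. A curve that repeatedly falls by $3\epsilon$ and rises by $\epsilon$, with $K\ge2$ falls, has $\kappa=2$. Indeed, consecutive ranges $(q_r,p_r)$ overlap, but $p_{r+2}<q_r$.

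Some condition on the curve is implicit in the bound $K$. If $u_c$ is one minus the Cantor function, it has no jump and is strictly decreasing on no nondegenerate interval. Yet every mechanism has a pool, because $u_c$ is not increasing. Corollary 1 covers this case with $\kappa=1$.

### 4.3 Computing the Bound

Outside the nested case, one should not expect the optimal bound to have a simple formula.

**Proposition 3.** *Computing $\kappa$ for finite $\Theta$ is NP-hard, even when $u_c\in\{0,1\}$ and no three types are nested.*

## 5 Applications

All three applications use quadratic environments.

### 5.1 One Additional Technology

An agent has a skill level $i\in\{1,\dots,n\}$ and may also hold a separate technology, indicated by $x\in\{0,1\}$. Types are ordered coordinatewise, and
$$u_c(x,i)=3-2x-i/n.$$
The curve falls along every inclusion, which would give a single pool if types were nested.

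Here the pairs $S_i=(0,i)$ and $T_i=(1,i)$ form a ladder for any increasing levels in $(1,2)$. The types in a ladder are distinct, so $\kappa=n$. By Theorem 3, there is a full-support prior under which the optimal mechanism has $n$ pools. It rewards skill at every step and never rewards the separate technology.

### 5.2 Two Continuous Skills

Let $(x,y)$ be uniform on $[0,1]^2$, ordered coordinatewise, and let $u_c(x,y)=1+x-y$. The first skill aligns the two parties and the second divides them.

Split the prior by pairing $(x,y)$ with $(x,1-y)$, with equal weights, for $y<1/2$. Each pair is a conflict whose unique solution is the common promise $x+1/2$. Since
$$U(x,y)=x+\tfrac12$$
is a mechanism, Theorem 2 shows that it is optimal, uniquely so up to null sets.

Almost every type is distorted, and every pool is a vertical segment of probability zero. Thus the dichotomy between following $u_c$ and being locally constant fails, whereas the pairwise statement (3) holds.

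### 5.3 Unattained Capabilities

This example shows that closedness cannot be dropped from Theorem 3. For $x\in(0,1)$, consider the types
$$S_x=[0,x],\qquad T_x=[0,x)\cup\{2\}.$$
Then $S_x\subseteq T_y$ if and only if $x<y$. Let the two families be equally likely, let $x$ be uniform, and put $u_c(S_x)=x+2$ and $u_c(T_x)=x$.

Any mechanism has $U(S_x)\le U(T_x)$ wherever $y\mapsto U(T_y)$ is continuous, hence for almost every $x$. The best choice under this constraint is $U(S_x)=U(T_x)=x+1$, and this is a mechanism. Every optimal mechanism agrees with it almost everywhere, and then everywhere by monotonicity.

All types are distorted, but no two distinct comparable types receive the same promise. Only the limiting form of pooling in Theorem 1 survives.

## 6 Conclusion

Nesting is not needed to characterize optimal screening for choice sets. Distortions are sustained by conflicts between nested types, and the conflict number is the exact worst-case number of pools. When inclusion is closed, an optimal mechanism can be verified one nested pair at a time. What nesting adds is that pools are intervals and that their maximal number can be read from a graph of the complete-information curve.

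## References

Armstrong, M. and J. Vickers (2010). A model of delegated project choice. *Econometrica* 78.

Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.

Barlow, R., D. Bartholomew, J. Bremner and H. Brunk (1972). *Statistical Inference under Order Restrictions*. Wiley.

Bedard, N., J. Goeree and N. Sun (2023). Multivariate majorization in principal-agents models. arXiv:2308.13804.

Börgers, T., J. Li and K. Wang (2025). Undominated mechanisms. Working paper.

Chatterjee, S. and D. Ghoshal (2026). Pointwise minmax representations for total variation denoising on graphs. arXiv:2611.25287.

Daskalakis, C., A. Deckelbaum and C. Tzamos (2017). Strong duality for a multiple-good monopolist. *Econometrica* 85.

Dworczak, P. and A. Kolotilin (2024). The persuasion duality. *Theoretical Economics* 19.

Fischer, E., E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky (2002). Monotonicity testing over general poset domains. *STOC*.

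Gan, T. and Y. Li (2026). Screening for choice sets. arXiv:2601.15580.

Golumbic, M., T. Hirst and M. Lewenstein (2001). Uniquely restricted matchings. *Algorithmica* 31.

Haghpanah, N. and J. Hartline (2021). When is pure bundling optimal? *Review of Economic Studies* 88.

Hart, S., I. Kremer and M. Perry (2017). Evidence games: Truth and commitment. *American Economic Review* 107.

Jordan, A., A. Mühlemann and J. Ziegel (2019). Optimal solutions to the isotonic regression problem. arXiv:1904.04761.

Kechris, A. (1995). *Classical Descriptive Set Theory*. Springer.

Kellerer, H. (1984). Duality theorems for marginal problems. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 67.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Rappoport, D. (2017). Evidence and skepticism in verifiable disclosure games. Working paper.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36.

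Toikka, J. (2011). Ironing without control. *Journal of Economic Theory* 146.

Tokarski, F. (2024). Ironing without concavification. arXiv:2402.11881.

## Appendix A. Missing Proofs

The proofs of Lemma 1, Proposition 1 and the theorems use only (P) and, where stated, Assumption 1. They therefore apply to auxiliary payoff functions with those properties.

### A.1 Optimal Mechanisms

**Proof of Lemma 1.** *Part 1.* The pair $(u^-(S),u^+(T))$ is admissible and maximizes both terms of (1). Hence every solution maximizes both terms.

*Part 2.* Let $(u,u')$ be a solution. If $u>u^-(S)$, replacing both promises by $u^-(S)$ is strictly better. If $u'<u^+(T)$, replacing both by $u^+(T)$ is strictly better. Thus $u\le u^-(S)$ and $u'\ge u^+(T)$.

Suppose $u<u'$. If $u<u^-(S)$, a small increase in $u$ is strictly better. Otherwise $u'>u^-(S)>u^+(T)$, and a small decrease in $u'$ is strictly better. So $u=u'$.

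*Part 3.* Let $p_S$ and $p_T$ be the right derivatives of $V(S,\cdot)$ and $V(T,\cdot)$ at $z$. They are finite because $0<z<\bar u(S)\le\bar u(T)$, and $p_S>0>p_T$. Choose $\lambda=\lambda(S,T,z)$ so that $\lambda p_S+(1-\lambda)p_T=0$.

By concavity, the gain from replacing $(z,z)$ by an admissible $(u,u')$ is at most
$$\lambda p_S(u-z)+(1-\lambda)p_T(u'-z)=\lambda p_S(u-u')\le0.$$
Under strict concavity near $z$, the first bound is strict unless $u=u'=z$. ∎

Under Assumption 1, this formula makes $\lambda(S,T,z)$ a Borel function.

**Proof of Proposition 1.** A mechanism $U'$ improves $U$ exactly when $a_U\le U'\le b_U$. Define
$$A(T)=\sup_{S\subseteq T}a_U(S),\qquad B(S)=\inf_{T\supseteq S}b_U(T).$$
Both functions are increasing, and $a_U\le A\le U\le B\le b_U$. Hence $A$ and $B$ are mechanisms that improve $U$, and every improvement lies between them.

Suppose the stated conditions hold, and let $U'$ be an improvement. At an overpaid type, $A=U=b_U$, so $U'=U$. At an underpaid type, $a_U=U=B$, so again $U'=U$. At any other type the payoff is already maximal. Thus $U$ is undominated.

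Conversely, suppose $A(T)<U(T)$ at an overpaid $T$. Then $(A+U)/2$ improves $U$, and its value at $T$ is interior to $[a_U(T),b_U(T)]$. Since $V(T,\cdot)$ is concave and its maximum exceeds $V(T,U(T))$, the improvement at $T$ is strict. The underpaid case is symmetric, using $(U+B)/2$.

For finite $\Theta$, the supremum and infimum are attained. For $S\subseteq T$, the equality $a_U(S)=U(T)$ holds exactly when $U(T)=U(S)\le u^-(S)$. Likewise, $b_U(T)=U(S)$ holds exactly when $U(S)=U(T)\ge u^+(T)$. This gives (3).

Finally, the set of mechanisms is compact under pointwise convergence, and the improvements of a given mechanism form a closed subset. By the finite intersection property, every chain in the improvement preorder has an upper bound. Zorn's lemma gives an undominated improvement. ∎

**Proof of Theorem 1.** *Existence.* Choose mechanisms $U_n$ and uniformly bounded measurable functions $\varphi_n\le V(\cdot,U_n(\cdot))$ with $\int\varphi_n\,dF\to\mathrm{OPT}(F)$. By weak compactness in $L^2(F)$ and Mazur's lemma, there are finite convex combinations $\tilde\varphi_n$ of $\{\varphi_m:m\ge n\}$ that converge almost everywhere.

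The corresponding combinations $\tilde U_n$ are mechanisms, and concavity gives $V(\cdot,\tilde U_n(\cdot))\ge\tilde\varphi_n$. The function $U=\limsup_n\tilde U_n$ is also a mechanism. By continuity in $u$,
$$V(T,U(T))\ge\liminf_n\tilde\varphi_n(T)\quad\text{for every }T.$$
The right side integrates to $\mathrm{OPT}(F)$, so $U$ is optimal. Any undominated improvement of $U$ is optimal too.

*Part 1.* For $S\subseteq T$ we have
$$a_U(S)\le\min\{U(S),u^-(S)\}\le U(T),\qquad b_U(T)\ge\max\{U(T),u^+(T)\}\ge U(S).$$
The claim follows from Proposition 1.

*Part 2.* Suppose there are pools at levels $w_1<\dots<w_k$. Choose a distorted type in each. Take $\epsilon>0$ smaller than each chosen type's distance from its complete-information interval, and such that consecutive levels differ by more than $2\epsilon$.

- If the $i$-th type is overpaid, call it $T_i$ and set $z_i=w_i-\epsilon$. Part 1 gives $S_i\subseteq T_i$ with $U(S_i)>z_i$ and $u^-(S_i)>z_i$.
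- If it is underpaid, call it $S_i$ and set $z_i=w_i+\epsilon$. Part 1 gives $T_i\supseteq S_i$ with $U(T_i)<z_i$ and $u^+(T_i)<z_i$.

In both cases $u^+(T_i)<z_i<u^-(S_i)$, and both $U(S_i)$ and $U(T_i)$ lie strictly within $\epsilon$ of $w_i$. For $i<j$, it follows that $z_i<z_j$ and $U(S_j)>U(T_i)$. The latter implies $S_j\not\subseteq T_i$. We have constructed a ladder, so $k\le\kappa$.

*Part 3.* Given a ladder of length $k$, let
$$U_0(T)=\max\{z_j:S_j\subseteq T\},$$
with value zero if the set is empty. This function is increasing. It is feasible because $S_j\subseteq T$ implies $\bar u(T)\ge u^-(S_j)>z_j$. The ladder condition gives $U_0(S_i)=U_0(T_i)=z_i$, so the $2k$ types are distinct.

Let $\nu_i$ put weight $\lambda(S_i,T_i,z_i)$ on $S_i$ and the rest on $T_i$. By Lemma 1, $U_0$ is optimal for each $\nu_i$, and hence for their average.

Take an undominated improvement $U$ of $U_0$. Under $U_0$, type $S_i$ is underpaid and type $T_i$ is overpaid. Therefore $z_i\le U(S_i)\le U(T_i)\le z_i$, and $U$ has the required $k$ pools. ∎

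### A.2 Reduction to Two Types

**Lemma 2.** *Suppose $\varphi:\Theta\to\mathbb R$ satisfies $\int\varphi\,d\nu\le W(\nu)$ for every $\nu\in\mathcal B$. Then some mechanism satisfies $V(T,U(T))\ge\varphi(T)$ for all $T$.*

**Proof.** Applying the hypothesis to point masses shows that $\{u:V(T,u)\ge\varphi(T)\}$ is a nonempty interval $[a(T),b(T)]$.

Fix $S\subsetneq T$. Consider the set of $(x,y)$ such that $x\le V(S,u)$ and $y\le V(T,u')$ for some pair $(u,u')$ admissible in (1). This set is closed, convex, and closed downward. Its support function in direction $(\lambda,1-\lambda)$ is $W(\lambda\delta_S+(1-\lambda)\delta_T)$.

By separation, the set contains $(\varphi(S),\varphi(T))$. Hence $a(S)\le u\le u'\le b(T)$ for some $u,u'$. The increasing function $U(T)=\sup_{S\subseteq T}a(S)$ therefore lies in $[a(T),b(T)]$ for every $T$. ∎

**Proof of Theorem 2.**

*Step 1: Continuous primitives.* Let $g_T(t)=V(T,t\bar u(T))$ for $t\in[0,1]$. The map $T\mapsto(\bar u(T),g_T)$ into $\mathbb R\times C[0,1]$ is Borel, because evaluations generate the Borel sets of $C[0,1]$.

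A Borel map from a Polish space to a second countable space becomes continuous in a finer Polish topology with the same Borel sets (Kechris, 1995, Theorem 13.11). Adopt that topology. Inclusion remains closed, $\bar u$ is continuous, and $V$ is jointly continuous on its domain. In particular, $u^-$ and $u^+$ are semicontinuous and thus Borel. Spaces of probability measures carry the weak topology.

*Step 2: $\mathcal B$ is closed and $W$ is lower semicontinuous.* Let $\nu_n=\lambda_n\delta_{S_n}+(1-\lambda_n)\delta_{T_n}\to\nu$. The sequence is tight. Along a subsequence of any given subsequence, we thus have $\lambda_n\to\lambda$, with $S_n\to S$ if $\lambda>0$ and $T_n\to T$ if $\lambda<1$. There are three cases.

- If $0<\lambda<1$, closedness gives $S\subseteq T$, so $\nu\in\mathcal B$. For a solution $(u,u')$ at $\nu$, use the promises $\min\{u,\bar u(S_n)\}$ and $\min\{u',\bar u(T_n)\}$.
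- If $\lambda=1$, then $\nu=\delta_S$. Promise $\min\{u^-(S),\bar u(S_n)\}$ to both types.
- If $\lambda=0$, then $\nu=\delta_T$. Promise $0$ to $S_n$ and $\min\{u^-(T),\bar u(T_n)\}$ to $T_n$.

In each case the promises are admissible. Since $V$ is bounded and continuous, their values converge to $W(\nu)$. Hence $\liminf W(\nu_n)\ge W(\nu)$.

*Step 3: The dual problem.* For a prior $G$, let $\Phi(G)$ be the infimum of $\int W\,d\tau$ over splittings of $G$. Full revelation is a splitting, so $\Phi$ is finite. Mixing splittings shows that $\Phi$ is convex. Also $\Phi\le W$ on $\mathcal B$.

Let $G_n\to G$, and choose splittings $\tau_n$ of $G_n$ with value at most $\Phi(G_n)+1/n$. Given $\epsilon>0$, choose compact sets $D_j$, $j\ge1$, with $G_n(\Theta\setminus D_j)\le\epsilon4^{-j}$ for all $n$. By Markov's inequality, each $\tau_n$ gives probability at least $1-\epsilon$ to
$$\{\nu:\nu(\Theta\setminus D_j)\le2^{-j}\text{ for all }j\}.$$
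This set is compact by Prokhorov's theorem, so $(\tau_n)$ is tight.

By Step 2, any subsequential limit $\tau$ is a splitting of $G$, and $\int W\,d\tau\le\liminf\int W\,d\tau_n$ along that subsequence. Thus $\Phi$ is lower semicontinuous. Taking $G_n=G$ shows that the infimum is attained.

*Step 4: No duality gap.* Extend $\Phi$ by $+\infty$ to all finite signed measures, paired with $C_b(\Theta)$. The probability measures form a closed subset, so the extension is convex and lower semicontinuous. By the Fenchel–Moreau theorem, it is the supremum of its continuous affine minorants. Absorbing constants into $\varphi$ gives
$$\Phi(F)=\sup\Big\{\int\varphi\,dF:\ \varphi\in C_b(\Theta),\ \int\varphi\,dG\le\Phi(G)\text{ for all priors }G\Big\}.$$
Every such $\varphi$ satisfies the hypothesis of Lemma 2. Therefore $\Phi(F)\le\mathrm{OPT}(F)$.

For the reverse inequality, let $U$ be a mechanism and let $\varphi\le V(\cdot,U(\cdot))$ be bounded and Borel. For every $\nu\in\mathcal B$,
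$$\int\varphi\,d\nu\le\int V(T,U(T))\,d\nu\le W(\nu).\tag{4}$$
Integrating the outer terms against a splitting gives $\mathrm{OPT}(F)\le\Phi(F)$. This proves (2).

*Step 5: Optimality conditions.* Let $U$ be optimal, choose $\varphi$ as in (4) with $\int\varphi\,dF=\mathrm{OPT}(F)$, and let $\tau$ attain (2). Then (4) holds with equality throughout on a Borel set $\mathcal G\subseteq\mathcal B$ with $\tau(\mathcal G)=1$. In particular, $U$ is optimal for every $\nu\in\mathcal G$.

Let $E$ be the union of the supports of the members of $\mathcal G$. It is the projection of the Borel set $\{(\nu,T):\nu\in\mathcal G,\ \nu(\{T\})>0\}$, so it is analytic and hence $F$-measurable. Any Borel set $N$ disjoint from $E$ has $F(N)=\int\nu(N)\,d\tau=0$. Thus $E$ is conull. Equality in (4) gives $V(\cdot,U(\cdot))=\varphi$ on $E$, so the payoff is $F$-measurable.

Conversely, suppose $U$ has an $F$-measurable payoff and is optimal for almost every $\nu$ under some splitting $\tau$. Its payoff agrees with a Borel function outside a Borel null set, and that set is $\nu$-null for $\tau$-almost every $\nu$. Its expected payoff is therefore $\int W\,d\tau\ge\mathrm{OPT}(F)$. So $U$ is optimal and $\tau$ attains (2).

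*Step 6: A Borel optimum.* With $U$ optimal and $\varphi$ as in Step 5, the function $a(T)=\min\{u:V(T,u)\ge\varphi(T)\}$ is Borel. By Lusin's theorem, it is continuous on each of a sequence of compact sets $D_n$ whose union is conull. Put
$$U'(T)=\sup_n\max\{a(S):S\in D_n,\ S\subseteq T\},$$
where an empty maximum is zero.

Each inner maximum is upper semicontinuous in $T$, by compactness and closedness of inclusion. Hence $U'$ is Borel. It is increasing and $0\le U'\le U$, so it is a mechanism. On $\bigcup_nD_n$ we have $a\le U'\le U$, and concavity gives $V(\cdot,U'(\cdot))\ge\varphi$ there. Thus $U'$ is optimal. ∎

**Proof of Theorem 3, parts 1 and 2.** Choose a conull Borel set $E_0$ with $\kappa(E_0)=\kappa_F$. In Step 5 above, remove from $\mathcal G$ the $\tau$-null set of priors with $\nu(E_0)<1$. The resulting set $E$ is conull and contained in $E_0$. Each type in $E$ lies in the support of some $\nu\in\mathcal G$, for which $U$ is optimal. Lemma 1 gives part 1.

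Now take $k$ distinct components of level sets in $E$, each containing a distorted type. By part 1, the $i$-th contains a conflict $(S_i,T_i)$ with common promise $w_i\in[u^+(T_i),u^-(S_i)]$.

Choose distinct numbers $z_i\in(u^+(T_i),u^-(S_i))$, close enough to the $w_i$ that $w_i<w_j$ implies $z_i<z_j$. Relabel so that the $z_i$ increase. For $i<j$ we then have $w_i\le w_j$. If $S_j\subseteq T_i$, monotonicity would force $w_i=w_j$, and the two components would coincide. The conflicts therefore form a ladder in $E_0$, and $k\le\kappa_F$. ∎

**Proof of Theorem 3, converse.** Fix $1\le k\le\kappa_F$.

*Step 1: A ladder that null sets cannot remove.* Fix a countable base of the topology. A *box* consists of rationals $\eta>0$ and $z_1<\dots<z_k$ with gaps greater than $2\eta$, together with basic open sets $O_i,P_i$. For $i<j$, no member of $O_j$ may be a subset of a member of $P_i$. Put
$$X_i=O_i\cap\{u^->z_i+\eta\},\qquad Y_i=P_i\cap\{u^+<z_i-\eta\}.$$
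There are countably many boxes. Since non-inclusion is an open condition, every ladder of length $k$ has $S_i\in X_i$ and $T_i\in Y_i$ for some box.

Call $(X_i,Y_i)$ *negligible* if, after a null set is deleted, no member of $X_i$ is a subset of a member of $Y_i$. If every box had a negligible pair, deleting countably many null sets would destroy all ladders of length $k$. This would contradict $k\le\kappa_F$. Fix a box with no negligible pair.

For each $i$, there is a probability measure $\gamma_i$ on $\{(S,T)\in X_i\times Y_i:S\subset T\}$ whose marginals are absolutely continuous with respect to $F$. This is an instance of a principle of Kellerer (1984), and it can be derived from Theorem 2 as follows.

Apply that theorem to the auxiliary payoff $u\,(\mathbf 1_{X_i}(T)-\mathbf 1_{Y_i}(T))$ with $u\in[0,1]$. Its conflicts are exactly the nested pairs in $X_i\times Y_i$. Suppose a minimizing splitting gave zero probability to two-point priors on conflicts. By Lemma 1, an optimal mechanism would then equal $1$ almost everywhere on $X_i$ and $0$ almost everywhere on $Y_i$. This would make $(X_i,Y_i)$ negligible.

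So that probability is positive. Let $\gamma_i$ be the conditional law of the pair. Its marginals are absolutely continuous because an $F$-null set is $\nu$-null for almost every posterior $\nu$.

*Step 2: Strictly concave payoffs.* Suppose each $V(T,\cdot)$ is strictly concave on $[0,u^-(T)]$ and on $[u^+(T),\bar u(T)]$. Draw $i$ uniformly, draw $(S,T)$ from $\gamma_i$, and form the two-point prior with weight $\lambda(S,T,z_i)$ on $S$. Let $F_0$ be the mean of these priors. Then $F_0\ll F$.

Define
$$U_0(T)=\max\{z_j:T\text{ contains some member of }X_j\},$$
with value zero if the set is empty. As in the proof of Theorem 1, this is a mechanism, and it gives $z_i$ to both members of every nested pair in $X_i\times Y_i$. It is optimal for each of the two-point priors. It is universally measurable because its upper level sets are analytic.

For $n\ge2$, the prior $F_n=(1-1/n)F_0+F/n$ has the same null sets as $F$. Suppose that each $F_n$ has an optimal mechanism $U_n$ with fewer than $k$ pools in some conull set. The payoff of $U_n$ is $F$-measurable by Theorem 2, and optimality gives
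$$\int\big[V(T,U_0(T))-V(T,U_n(T))\big]\,dF_0\le\frac{2\sup|V|}{n-1}.$$
The left side is the mean of the nonnegative losses of $U_n$ in the two-point problems. Along a subsequence, these losses tend to zero for $\gamma_i$-almost every pair, for every $i$. Each two-point problem has a continuous objective on a compact set and the unique solution $(z_i,z_i)$. Hence $U_n(S)\to z_i$ for $\gamma_i$-almost every pair, along that subsequence.

Consider the sets
$$A_{i,n}=\{S\in X_i:|U_n(S)-z_i|<\eta\}.$$
Their members are underpaid, and different $i$ correspond to disjoint ranges of promises. Since $U_n$ has fewer than $k$ pools in some conull set, for each $n$ some $A_{i,n}$ is null. One index $i$ occurs infinitely often along the subsequence. The union of the corresponding sets is null, so $\gamma_i$-almost every pair has $S$ outside it. This contradicts $U_n(S)\to z_i$.

Therefore, for some $n$, every optimal mechanism under $F_n$ has at least $k$ pools in every conull set.

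*Step 3: General payoffs.* Define
$$\tilde V(T,u)=-\operatorname{dist}\big(u,[u^-(T),u^+(T)]\big)^2\quad\text{on }[0,\bar u(T)].$$
This payoff has the same complete-information intervals as $V$, and hence the same conflicts and pools. It satisfies the hypothesis of Step 2.

Step 2 and Theorem 2 give a prior $F'$ with the same null sets as $F$, a minimizing splitting $\tau$, and a Borel mechanism $U$ that is optimal for $(\tilde V,F')$. This mechanism has at least $k$ pools in every conull set.

For $\tau$-almost every two-point prior on a conflict, with weight $\lambda\in(0,1)$, optimality under $\tilde V$ gives
$$U(S)=U(T)=z=\lambda u^-(S)+(1-\lambda)u^+(T)\in(u^+(T),u^-(S)).$$
Replace $\lambda$ by the weight $\lambda(S,T,z)$ that Lemma 1 provides for $V$. Leave all other posteriors unchanged. For almost all of those, $U$ distorts no type in the support.

Now $U$ is optimal under $V$ for almost every new posterior. By Theorem 2, it is optimal under their mean $F''$. No support has changed, so $F''$ has the same null sets as $F'$, and hence as $F$. ∎

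### A.3 Properties

**Proof of Proposition 2.** A ladder in $[0,1]$ satisfies $S_1<T_1<S_2<T_2<\cdots$. For $i<j$, no interval on which $u_c$ is weakly decreasing can meet both $[S_i,T_i]$ and $[S_j,T_j]$. Such an interval would contain $T_i$ and $S_j$, whereas
$$u_c(T_i)<z_i<z_j<u_c(S_j).$$

In part 1, each $[S_i,T_i]$ meets a strictly decreasing piece or contains a downward jump, because $u_c(S_i)>u_c(T_i)$. By the observation above, these segments are distinct for distinct $i$. Hence $k\le K$.

In part 2, continuity and piecewise monotonicity imply that $u_c$ passes from above $z_i$ to below $z_i$ along one of the listed intervals, at a location in $[S_i,T_i]$. These intervals are distinct and ordered from left to right, which gives the required indices. Conversely, the listed intervals are disjoint. Given indices and levels as in the statement, their left and right endpoints form a ladder. ∎

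**Proof of Proposition 3.** A matching is *uniquely restricted* if it is the only perfect matching of the subgraph induced by its vertices. Deciding whether a bipartite graph has a uniquely restricted matching of a given size is NP-complete (Golumbic, Hirst and Lewenstein, 2001).

Given a bipartite graph with sides $X$ and $Y$, let the technologies be its vertices and let $T_0=\emptyset$. Write $N(y)$ for the neighbors of $y$. Take the types $\{x\}$ for $x\in X$, with $u_c=1$, and $\{y\}\cup N(y)$ for $y\in Y$, with $u_c=0$. These form a quadratic environment with $h(T)=9+18|T|$, and no three types are nested.

The conflicts are exactly the edges. A ladder is thus a matching $x_1y_1,\dots,x_ky_k$ in which $x_j$ is not adjacent to $y_i$ for $j>i$.

Given any matching, draw an arc $j\to i$ whenever $i\ne j$ and $x_j$ is adjacent to $y_i$. The matching can be ordered as a ladder exactly when this digraph is acyclic. This holds exactly when there is no alternating cycle, which is to say that the matching is uniquely restricted. Hence $\kappa$ is the maximum size of a uniquely restricted matching. ∎
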